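# A short proof of strong consistency and asymptotic normality of the augmented MLE for stochastic Burgers equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Janák and Priola on estimating the diffusivity of a generalized Burgers equation, driven by space–time white noise, from local measurements. The proof rests on a pathwise $H^1$ bound and one Gaussian covariance estimate. It needs no moment bounds for the solution, no fractional Sobolev spaces and no expansion in $L^2(\Omega)$. It also removes the assumption that the kernel has integral zero.

## 1. The theorem

Let $\Lambda=(0,1)$. We write $\langle f,g\rangle=\int_\Lambda fg$, $\|\cdot\|_p$ for the $L^p$ norm, and $\|\cdot\|=\|\cdot\|_2$. A prime denotes a spatial derivative. Fix $\vartheta,T>0$ and consider

$$dX=\big(\vartheta X''+\tfrac12(X^2)'+F(X)\big)\,dt+dW,\qquad X(0)=X_0,\qquad X|_{\partial\Lambda}=0. \tag{1}$$

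For $k\ge1$ put
$$e_k(x)=\sqrt2\sin(\pi kx),\qquad c_k(x)=\sqrt2\cos(\pi kx),\qquad \mu_k=\vartheta\pi^2k^2,$$
and put $c_0=1$, $\mu_0=0$. The noise is $W=\sum_{k\ge1}\beta_ke_k$, where the $\beta_k$ are independent Brownian motions for a filtration satisfying the usual conditions. We assume:

**(H)** The Borel map $F:L^2\to L^1$ sends bounded sets of $L^2$ to bounded sets of $L^1$, and bounded sets of $L^\infty$ to bounded sets of $L^2$. The initial value, which may be random, lies in $L^\infty$ almost surely.

Let $S(t)e_k=e^{-\mu_kt}e_k$ be the heat semigroup. A *mild solution* is an adapted process with continuous paths in $L^2$ such that
$$X(t)=S(t)X_0+V(t)+Z(t),\qquad Z(t)=\int_0^tS(t-s)\,dW(s).$$
Here $V(t)=\int_0^tS(t-s)\big(\tfrac12(X^2)'+F(X)\big)(s)\,ds$ is the function with sine coefficients

$$v_k(t)=\int_0^te^{-\mu_k(t-s)}b_k(s)\,ds,\qquad b_k=-\tfrac{\pi k}{2}\langle X^2,c_k\rangle+\langle F(X),e_k\rangle. \tag{2}$$

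Fix $x_0\in\Lambda$ and a nonzero kernel $K\in H^2(\mathbb R)$ supported in some interval $[-\rho,\rho]$. Set
$$f_\delta(x)=\delta^{-1/2}f\big((x-x_0)/\delta\big),\qquad J_\delta=[x_0-\rho\delta,\,x_0+\rho\delta].$$
Throughout, $\delta\le\delta_0$, where $J_{\delta_0}\subset\Lambda$. Norms of unscaled kernels are taken over $\mathbb R$.

One observes $X_\delta(t)=\langle X(t),K_\delta\rangle$ and $X^\Delta_\delta(t)=\langle X(t),(K_\delta)''\rangle$. The *augmented maximum likelihood estimator* is

$$\hat\vartheta_\delta=\frac{\int_0^TX_\delta^\Delta\,dX_\delta}{\int_0^T(X_\delta^\Delta)^2\,dt}, \tag{3}$$

set to $0$ if the denominator vanishes.

**Theorem.** *Assume (H), and let $X$ be any mild solution of (1). Then, as $\delta\downarrow0$,*
$$\hat\vartheta_\delta\to\vartheta\quad\text{almost surely},\qquad\qquad \delta^{-1}(\hat\vartheta_\delta-\vartheta)\xrightarrow{d}N\Big(0,\frac{2\vartheta\|K\|^2}{T\|K'\|^2}\Big).$$

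For each $\delta$, the Itô integral in (3) is defined only up to a null set. We show that it has a modification continuous in $\delta$, and the almost sure limit refers to this modification. For any other modification, almost sure convergence follows along every deterministic sequence $\delta_n\to0$.

### Previous results

Altmeyer and Reiß [AR] introduced the estimator and proved asymptotic normality for linear equations. Altmeyer, Cialenco and Pasemann [ACP] treated semilinear equations. The Burgers term is critical in their theory, and for it they obtained the central limit theorem with trace-class noise.

The white-noise result is due to Janák and Priola [JP, Theorem 3.4]. They assume that $X_0\in C[0,1]\cap H^s$ for all $s<1/2$, that $K=L'$ for a compactly supported $L\in H^3(\mathbb R)$, and that

- **(a)** $F:L^2\to L^1$ is Lipschitz on bounded sets;
- **(b)** $F(u+v)\,v\le C(1+|u|^q+|v|^2)$ almost everywhere, for some $q\ge2$ and all $u,v\in L^2$;
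- **(c)** $F$ sends bounded sets of $L^\infty$ to bounded sets of $L^p$, for some $p>2$.

These assumptions imply ours, so the theorem above contains theirs. I know of no other proof of their result. The recent paper [COT] on Burgers-type equations concerns different estimators, based on power variations.

### What is new

The contribution is a simpler proof. From [AR, ACP, JP] we keep the error decomposition, the splitting into a Gaussian part and a remainder, the freezing of a coefficient at $x_0$, and the martingale central limit theorem. The technical parts of [JP] are replaced as follows.

| Task | In [JP] | Here |
|---|---|---|
| Regularity of $X-Z$ | $H^{3/2-\varepsilon}$ bounds and fractional product estimates | A pathwise $L^2(0,T;H^1)$ bound, read off from (2) |
| Gaussian terms | Scaling lemmas for fractional Laplacians from [ACP], and Wick computations up to order six | One covariance formula and fourth moments |
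| Random coefficient in the bias | Moment bounds for $X$, an Itô–Nisio expansion, a measurability argument and a basis of $L^2(\Omega)$ | Riemann sums on a fixed path, and $\int KK'=0$ |

The Riemann-sum device is familiar from the study of weighted quadratic variations.

There are two by-products. First, $K=L'$ is not needed, so nonnegative kernels are allowed. Second, we prove almost sure convergence explicitly. The argument in [JP] gives the limit law, and hence convergence in probability, but does not treat almost sure convergence of the estimator separately.

### Standard tools

We use no result from [AR, ACP, JP]. Besides basic Fourier analysis and stochastic calculus, we use three textbook facts.

**(T1)** The Gaussian field $Z$ has a version that is continuous on $[0,T]\times[0,1]$ and satisfies $\sup_t|Z(t,x)-Z(t,y)|\le C(\omega)|x-y|^{1/3}$. Any exponent below $1/2$ is admissible [DS, Chapter 3].

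**(T2)** *Kolmogorov's criterion.* A real process $(U_r)_{0\le r\le r_0}$ with $\mathbb E|U_r-U_s|^2\le C|r-s|^2$ has a modification continuous on the closed interval $[0,r_0]$ [RY, Chapter I].

**(T3)** *Martingale central limit theorem.* If $M^n$ are continuous local martingales starting at $0$ whose quadratic variations at time $T$ converge in probability to a constant $\sigma^2$, then $M^n_T\xrightarrow{d}N(0,\sigma^2)$ [LS, Theorem 5.5.4].

In pathwise arguments, constants $C$ may depend on $\omega$. In bounds on expectations they are deterministic.

## 2. Pathwise regularity

Put $Y=X-Z=S(\cdot)X_0+V$.

**Lemma 1.** *Almost surely, $X$ and $Y$ are bounded and continuous on $(0,T]\times\Lambda$, $\sup_t\|F(X(t))\|<\infty$, and $Y\in L^2(0,T;H_0^1)$.*

*Proof.* Fix a path. The field $Z$ is bounded and continuous by (T1). The function $S(t)X_0$ is bounded by the maximum principle, and is jointly continuous for $t>0$.

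Since $\sup_t\|X(t)\|<\infty$, both $X^2$ and $F(X)$ are bounded in $L^1$. By (2), $|b_k|\le Ck$, and so $|v_k|\le C/k$. The Hausdorff–Young inequality $\|V\|_4\le C\|(v_k)\|_{\ell^{4/3}}$ shows that $V$, and hence $X$, is bounded in $L^4$. Bessel's inequality for $X^2\in L^2$ now gives

$$\sup_{s\le T}\sum_{k\ge1}k^{-2}b_k(s)^2<\infty. \tag{4}$$

By (2), (4) and Cauchy–Schwarz,
$$\sup_{t\le T}\sum_{k\ge n}|v_k(t)|\le C\int_0^T\Big(\sum_{k\ge n}k^2e^{-2\mu_kr}\Big)^{1/2}dr .$$
The integrand is at most $Cr^{-3/4}$, so the right side tends to $0$ as $n\to\infty$ by dominated convergence. Thus the sine series of $V$ converges uniformly in $(t,x)$. Hence $X$ and $Y$ are bounded and continuous, and (H) bounds $\|F(X(t))\|$.

Finally, Young's convolution inequality gives $\int_0^Tv_k^2\,dt\le\mu_k^{-2}\int_0^Tb_k^2\,dt$. Therefore, by (4),
$$\int_0^T\sum_kk^2\langle Y,e_k\rangle^2\,dt\le C\|X_0\|^2+C\int_0^T\sum_kk^{-2}b_k^2\,dt<\infty.\qquad\square$$

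## 3. A Gaussian law of large numbers

Write $G=K'$. For $f\in\{K,G\}$, with the convention $f_0=0$, we have

$$\delta\,\|f_\delta-f_\eta\|\le C(\delta-\eta),\qquad 0\le\eta\le\delta. \tag{5}$$

Indeed, $\partial_\delta(\delta f_\delta)=h_\delta$ with $h(y)=\tfrac12f(y)-yf'(y)\in L^2(\mathbb R)$, and scaling preserves the $L^2$ norm. So $\|\delta f_\delta-\eta f_\eta\|\le\|h\|(\delta-\eta)$, and (5) holds with $C=\|h\|+\|f\|$.

For $\varphi\in H_0^1$ define the centered Gaussian process $\xi_t(\varphi)=\langle Z(t),\varphi'\rangle$.

**Lemma 2.** *We have $\mathbb E\,\xi_t(\varphi)^2\le\|\varphi\|^2/(2\vartheta)$. For $f,g\in\{K,G\}$ and every interval $D\subset[0,T]$, almost surely*

$$\lim_{\delta\downarrow0}\int_D\xi_t(f_\delta)\,\xi_t(g_\delta)\,dt=\frac{|D|}{2\vartheta}\int_{\mathbb R}fg. \tag{6}$$

*Proof.* The coefficients $\langle Z(t),e_k\rangle=\int_0^te^{-\mu_k(t-s)}d\beta_k(s)$ are independent, with covariance functions $(e^{-\mu_k|t-s|}-e^{-\mu_k(t+s)})/(2\mu_k)$. Since $\langle e_k,\varphi'\rangle=-\pi k\langle c_k,\varphi\rangle$,

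$$\mathbb E\,\xi_s(\varphi)\xi_t(\psi)=p_{|t-s|}(\varphi,\psi)-p_{t+s}(\varphi,\psi), \tag{7}$$

where
$$p_r(\varphi,\psi)=\frac1{2\vartheta}\sum_{k\ge0}e^{-\mu_kr}\langle\varphi,c_k\rangle\langle\psi,c_k\rangle .$$
The term $k=0$ may be included because it cancels in (7). By Parseval's identity, $p_0(\varphi,\psi)=\langle\varphi,\psi\rangle/(2\vartheta)$. As $p_{2t}(\varphi,\varphi)\ge0$, the first claim follows.

Now let $\varphi,\psi$ have $L^2$ norm one and support in $J_\delta$. Their cosine coefficients are then at most $C\sqrt\delta$ in absolute value. For $0<r\le2T$ we have $\sum_{k\ge0}e^{-\mu_kr}\le Cr^{-1/2}$, so
$$|p_r(\varphi,\psi)|\le C\min(1,\delta r^{-1/2})\le C\delta^{1/2}r^{-1/4}.$$
In particular, the covariance (7) is at most $C\delta^{1/2}|t-s|^{-1/4}$ in absolute value.

Consider the random bilinear form
$$B(\varphi,\psi)=\int_D\Big(\xi_t(\varphi)\xi_t(\psi)-\frac{\langle\varphi,\psi\rangle}{2\vartheta}\Big)dt .$$
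Its mean is $-\int_Dp_{2t}(\varphi,\psi)\,dt=O(\delta^{1/2})$. Centered jointly Gaussian variables satisfy
$$\operatorname{Cov}(\zeta_1\zeta_2,\zeta_3\zeta_4)=\mathbb E[\zeta_1\zeta_3]\,\mathbb E[\zeta_2\zeta_4]+\mathbb E[\zeta_1\zeta_4]\,\mathbb E[\zeta_2\zeta_3],$$
so its variance is at most $C\delta\iint_{D^2}|t-s|^{-1/2}\,ds\,dt\le C\delta$. By homogeneity,

$$\mathbb E\,B(\varphi,\psi)^2\le C\delta\,\|\varphi\|^2\|\psi\|^2\qquad\text{for all }\varphi,\psi\in H_0^1\text{ supported in }J_\delta. \tag{8}$$

Put $Q_\delta=B(f_\delta,g_\delta)$, so that $Q_0=0$. For $0\le\eta<\delta$,
$$Q_\delta-Q_\eta=B(f_\delta-f_\eta,g_\delta)+B(f_\eta,g_\delta-g_\eta).$$
By (5) and (8),
$$\mathbb E|Q_\delta-Q_\eta|^2\le C\frac{(\delta-\eta)^2}{\delta}\le4C\big(\sqrt\delta-\sqrt\eta\big)^2 .$$
Applying (T2) to $r\mapsto Q_{r^2}$ gives a modification of $Q$ that is continuous on $[0,\delta_0]$. The process $Q$ itself is continuous on $(0,\delta_0]$, because $(f_\delta)'$ and $(g_\delta)'$ depend continuously on $\delta>0$ in $L^2$. So the two processes are indistinguishable, and $Q_\delta\to0$ almost surely. This is (6). $\square$

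## 4. Proof of the theorem

### Step 1. The error decomposition

By the definition of a mild solution,
$$d\langle X,e_k\rangle=\big(-\mu_k\langle X,e_k\rangle+b_k\big)\,dt+d\beta_k .$$
Multiply by $\langle K_\delta,e_k\rangle$ and sum over $k$. The sine series of $K_\delta\in H^2\cap H^1_0$ converges in $H^2$, so
$$dX_\delta=(\vartheta X_\delta^\Delta+N_\delta)\,dt+\langle K_\delta,dW\rangle,\qquad N_\delta=-\tfrac12\langle X^2,(K_\delta)'\rangle+\langle F(X),K_\delta\rangle .$$
Put $A_\delta=\delta X_\delta^\Delta=\langle X,(G_\delta)'\rangle$ and
$$I_\delta=\int_0^TA_\delta^2\,dt,\qquad R_\delta=\int_0^TA_\delta N_\delta\,dt,\qquad M_\delta=\int_0^TA_\delta\,\langle K_\delta,dW\rangle .$$
Then, on $\{I_\delta>0\}$,

$$\delta^{-1}(\hat\vartheta_\delta-\vartheta)=\frac{R_\delta+M_\delta}{I_\delta}. \tag{9}$$

Steps 2 and 3 show that, almost surely,

$$I_\delta\to I:=\frac{T\|K'\|^2}{2\vartheta}>0\qquad\text{and}\qquad R_\delta\to0. \tag{10}$$

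In these two steps we fix a path on which (T1) and Lemma 1 hold, and on which (6) holds for all of the countably many intervals with endpoints in $T\mathbb Q$.

### Step 2. Linearization at $x_0$

Set $a(t)=X(t,x_0)$, $u_\delta(t)=\xi_t(G_\delta)$ and $w_\delta(t)=\xi_t(K_\delta)$. Define
$$\varepsilon_\delta(t)=\|Y'(t)\|_{L^2(J_\delta)}+\|F(X(t))\|_{L^2(J_\delta)}+\delta^{1/6}.$$
By Lemma 1 and dominated convergence, $\varepsilon_\delta\to0$ in $L^2(0,T)$. We claim that, for almost every $t$,

$$|A_\delta-u_\delta|+|N_\delta+a\,w_\delta|\le C\varepsilon_\delta. \tag{11}$$

The first term equals $|\langle Y',G_\delta\rangle|\le\|G\|\,\varepsilon_\delta$. For the second, use $X^2=2aX-a^2+(X-a)^2$ and $\int(K_\delta)'=0$ to get
$$N_\delta+a\,w_\delta=\langle aY'+F(X),K_\delta\rangle-\tfrac12\big\langle(X-a)^2,(K_\delta)'\big\rangle .$$
The first pairing is $O(\varepsilon_\delta)$ because $a$ is bounded. For $x\in J_\delta$, fact (T1), the boundedness of $Y$ and Cauchy–Schwarz give
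$$(X(t,x)-a(t))^2\le C\delta^{2/3}+C\,|Y(t,x)-Y(t,x_0)|\le C\delta^{1/2}\varepsilon_\delta(t).$$
Since $\|(K_\delta)'\|_1=\delta^{-1/2}\|K'\|_1$, the second pairing is also $O(\varepsilon_\delta)$. This proves (11).

By (6), $\int_0^Tu_\delta^2\,dt\to I$, and $\int_0^Tw_\delta^2\,dt$ has a finite limit. Hence (11) and Cauchy–Schwarz yield
$$I_\delta\to I,\qquad R_\delta=-\int_0^Ta\,u_\delta w_\delta\,dt+o(1).$$

### Step 3. The bias vanishes

Divide $(0,T]$ into $n$ equal intervals $D_j$, with right endpoints $t_j$. Then
$$\Big|\int_0^Ta\,u_\delta w_\delta\,dt\Big|\le\sum_{j=1}^n|a(t_j)|\,\Big|\int_{D_j}u_\delta w_\delta\,dt\Big|+\sum_{j=1}^n\big(\operatorname{osc}_{D_j}a\big)\int_{D_j}(u_\delta^2+w_\delta^2)\,dt .$$
By (6), the first sum tends to $0$ as $\delta\downarrow0$, because
$$\int_{\mathbb R}GK=\tfrac12\int_{\mathbb R}(K^2)'=0 .$$
Applying (6) to the second sum, we obtain
$$\limsup_{\delta\downarrow0}|R_\delta|\le\frac{\|K'\|^2+\|K\|^2}{2\vartheta}\sum_{j=1}^n|D_j|\operatorname{osc}_{D_j}a .$$
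The function $a$ is bounded and continuous on $(0,T]$, hence Riemann integrable. So the right side tends to $0$ as $n\to\infty$, which proves (10). Since the path is fixed, the dependence between $a$ and $Z$ plays no role.

### Step 4. Asymptotic normality

The variable $M_\delta$ is the value at $T$ of a continuous local martingale. Its quadratic variation at $T$ is $\|K\|^2I_\delta$, which tends to $\|K\|^2I$. By (T3), $M_\delta\xrightarrow{d}N(0,\|K\|^2I)$. Now (9), (10) and Slutsky's lemma give a centered normal limit with variance
$$\frac{\|K\|^2}{I}=\frac{2\vartheta\|K\|^2}{T\|K'\|^2}.$$

### Step 5. Strong consistency

Put $U_\delta=\delta M_\delta$, with $U_0=0$ and $A_0=0$. We show that $U$ has a modification continuous on $[0,\delta_0]$. Define the stopping times
$$\tau_n=T\wedge\inf\Big\{t:\int_0^t\|Y'(s)\|^2\,ds\ge n\Big\}.$$
By Lemma 1, almost surely $\tau_n=T$ for all large $n$. For $\varphi\in H_0^1$ we have $\langle X,\varphi'\rangle=\xi(\varphi)-\langle Y',\varphi\rangle$, so Lemma 2 gives

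$$\mathbb E\int_0^{\tau_n}\langle X,\varphi'\rangle^2\,dt\le(T/\vartheta+2n)\,\|\varphi\|^2. \tag{12}$$

Let $U^n_\delta=\int_0^{\tau_n}\langle\delta A_\delta K_\delta,dW\rangle$. For $0\le\eta<\delta$, the integrand of $U^n_\delta-U^n_\eta$ is
$$\delta(A_\delta-A_\eta)K_\delta+\delta A_\eta(K_\delta-K_\eta)+(\delta-\eta)A_\eta K_\eta .$$
Apply Itô's isometry, then (12) with $\varphi=G_\delta-G_\eta$ and with $\varphi=G_\eta$, and then (5). This gives
$$\mathbb E|U^n_\delta-U^n_\eta|^2\le C_n(\delta-\eta)^2 .$$
By (T2), each $U^n$ has a modification continuous on $[0,\delta_0]$. For each $\delta$, we have $U_\delta=U^n_\delta$ almost surely on $\{\tau_n=T\}$. Choosing on each path the least $n$ with $\tau_n=T$ gives the required modification of $U$. For this modification, $U_\delta\to U_0=0$ almost surely.

The numerator of (3) equals $\delta^{-2}(\vartheta I_\delta+\delta R_\delta+U_\delta)$. Both $I_\delta$ and $R_\delta$ are pathwise continuous in $\delta>0$, because $\delta\mapsto K_\delta$ is continuous in $H^2$. So we have obtained the continuous modification of the numerator promised in Section 1. By (9) and (10),
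$$\hat\vartheta_\delta-\vartheta=\frac{\delta R_\delta+U_\delta}{I_\delta}\longrightarrow0\quad\text{almost surely}.\qquad\blacksquare$$

## Remark on existence

The theorem holds for every mild solution, so its proof uses neither well-posedness nor condition (b). For completeness, we recall why a unique solution exists under (a), (b) and (H). The argument is the usual one from [DDT], adapted to this class of equations in [JP].

Fix a path of $Z$, and put $\Phi(u)=\frac12(u^2)'+F(u)$. By (a), on each ball of $L^2$ the $k$-th sine coefficient of $\Phi(u)-\Phi(v)$ is at most $Ck\|u-v\|$ in absolute value. Hence
$$\|S(r)(\Phi(u)-\Phi(v))\|\le Cr^{-3/4}\|u-v\|.$$
Picard iteration gives a unique local solution, which continues as long as its $L^2$ norm stays bounded. It is adapted, because its restriction to $[0,t]$ depends continuously on $X_0$ and $Z|_{[0,t]}$.

On compact subintervals of the interval of existence, the pathwise proof of Lemma 1 gives $Y\in L^2(H_0^1)$ and $\partial_tY=\vartheta Y''+\Phi(X)\in L^2(H^{-1})$. The energy identity therefore applies. Using $\langle Y^2,Y'\rangle=0$ and (b),
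$$\tfrac12\tfrac{d}{dt}\|Y\|^2+\vartheta\|Y'\|^2=-\big\langle YZ+\tfrac12Z^2,Y'\big\rangle+\langle F(Z+Y),Y\rangle\le\vartheta\|Y'\|^2+C(1+\|Y\|^2).$$
Here $C$ depends on the path only through $\sup|Z|$. Gronwall's lemma excludes blow-up.
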